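\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\title{Sharp bounds for the tangents along a long secant\\ of a semiarc in $\mathrm{PG}(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill $\Box$ \medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }

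\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell$ be a $k$-secant of a $t$-semiarc of size $k+q-t+\ep$ in $\PG(2,q)$,
where $q$ is a power of the prime $p$. We prove that the tangents at the $k$
points on $\ell$ belong to $t$ pencils whenever $(t+1)(\ep+1)<k$ and
$2k\geq q+t$. If $t<q-q/p$, the same holds for every pointset having $t$
tangents at each of its points on $\ell$. In this generality the statement
becomes false if any of the three inequalities is weakened by one. As an
application, small semiarcs with a long secant are described for every $q$ in
terms of linear blocking sets of R\'edei type.
\end{abstract}

\section{Introduction}

Pointsets with a prescribed number of tangents have been a theme of finite
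geometry since Segre's work on arcs. A non-empty subset $\cS_t$ of $\PG(2,q)$
is a \emph{$t$-semiarc} if each of its points is on exactly $t\geq1$
\emph{tangents}, that is, lines containing no other point of $\cS_t$. Arcs,
subplanes and unitals are examples, and $1$-semiarcs are called semiovals.
A line with exactly $k$ points of a set is a \emph{$k$-secant}, and a $0$-secant
is a \emph{skew line}. If $\cS_t$ has a $k$-secant $\ell$, $k\geq2$, then the
lines through a point of $\ell\cap\cS_t$ show that $|\cS_t|=k+q-t+\ep$ with
$\ep\geq0$.

Kiss \cite{Kiss} showed that the tangents along a long secant of a small
semioval are concurrent. Csajb\'ok, H\'eger and Kiss \cite[Lemma 3.4]{CHK}
proved this for $\ep<k/2-1$. For $t\geq2$ they proved that the tangents at the
points of $\ell\cap\cS_t$ belong to $t$ pencils if
\[ k>q-\frac qt+1 \qquad\text{and}\qquad \ep<\frac{k}{t+1}-\frac t2 . \]
Under the weaker bound $\ep<\frac k{t+1}-1$ they obtained $t+1$ pencils.
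Their condition on $k$ confines semiarcs to the range $t<\sqrt q$.
Later results on the case $t=1$, $\ep=0$ are due to Csajb\'ok \cite{bisec}.

Our purpose is to obtain $t$ pencils under the conditions
\[ \text{(A)}\ \ (t+1)(\ep+1)<k,\qquad \text{(B)}\ \ 2k\geq q+t,\qquad
   \text{(C)}\ \ t<q-q/p, \]
where $p$ is the characteristic. Thus the secant may be about half a line, and
$t$ may be proportional to $q$. As in \cite{CHK}, only the points on $\ell$ are
required to have $t$ tangents. For semiarcs (C) follows from (A).

In Section~\ref{sec:curves} we place the tangents on a curve of degree $t$ in
the dual plane and study this curve. In Section~\ref{sec:main} we show that it
splits into lines, which gives the main result, Theorem~\ref{main}. Examples
then show that none of (A), (B), (C) can be weakened by one, and that even for
semiarcs the bound on $\ep$ is within one of the truth for infinitely many $t$.
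In Section~\ref{sec:blsets} we extend the characterization theorems of
\cite{CHK}. In planes of non-prime order those require $|\cS_t|-2k$ to be at
most about $q^{1/2}$ or $q^{2/3}$, while ours allows it to be almost $q/2-t$.

We use the following notation. \emph{Rational} means defined over $\GF(q)$.
The points of the line at infinity are called directions, and they are labelled
by their slopes. An affine set \emph{determines} the directions of the lines
joining two of its points. It is \emph{$\GF(z)$-linear} if it is a translate of
a $\GF(z)$-subspace of $\GF(q)^2$. We write $\bx=(x_0,x_1,x_2)=(X,Y,Z)$, and
$\partial_i$ or a subscript $X,Y,Z$ denotes a partial derivative. Powers of
triples are taken coordinatewise. Comparing monomials shows that
\begin{equation}\label{obs}
\text{if $\bx^r\cdot\bv=0$ and the entries of $\bv$ have degree less than $r$, then $\bv=0$.}
\end{equation}
The multiplicity of a curve $F$ at a point $z$ is $m_z(F)$.

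Two known theorems will be needed. The first one is not used in the proof of
Theorem~\ref{main}.

\begin{theorem}[\cite{BBBSS,Ball}]\label{ball}
Let $\cW$ be a set of $q$ points of $\AG(2,q)$ determining $d+1$ directions,
where $1\leq d<q/2$. Let $z$ be the largest power of $p$ such that every line
with a determined direction meets $\cW$ in a multiple of $z$ points. Then
$\GF(z)$ is a proper subfield of $\GF(q)$, $d\geq q/z$ (so $z\geq3$), and $\cW$
is $\GF(z)$-linear.
\end{theorem}

An absolutely irreducible plane curve $C$ over $\GF(q)$ is \emph{Frobenius
nonclassical} if $C$ divides $\bx^q\cdot\nabla C$. Rational lines have this
property.

\begin{theorem}[{\cite[Corollary 3.2]{BH}}]\label{BH}
A Frobenius nonclassical curve other than a line has degree at least
$\sqrt q+1$.
\end{theorem}

\section{Semiarcs and algebraic curves}\label{sec:curves}

In this section and the next, $\cS$ is a set of $k+q-t+\ep$ points and $\ell$ is
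a $k$-secant, $2\leq k\leq q$. Each point of $\cK=\cS\cap\ell$ is on exactly
$t\geq1$ tangents. Put $\cU=\cS\setminus\ell$ and $\cD=\ell\setminus\cS$. Take
$\ell$ as the line at infinity, with the vertical direction in $\cD$.

We work in the dual plane. The line with slope $y$ and intercept $c$ becomes
the point $(c:y:1)$, and $\ell$ becomes $O=(1:0:0)$. The affine point $(a,b)$
becomes the line $X+aY-bZ$. The direction $y$ becomes the line $Y-yZ$ through
$O$, or the line $Z$ if $y=\infty$. For a form $F$ we write $F(X,y)$ for
$F(X,y,1)$, or for $F(X,1,0)$ if $y=\infty$. Let
\[ H=\prod_{(a,b)\in\cU}(X+aY-bZ),\qquad \kappa=\prod_{y\in\cK}(Y-yZ),\qquad
   \Delta=(Y^qZ-YZ^q)/\kappa . \]
So $H$ is the R\'edei polynomial of $\cU$. For $y\in\cK$ we have
\begin{equation}\label{fibre}
H(X,y)\,T^{[y]}(X)=(X^q-X)\,M^{[y]}(X),
\end{equation}
where $T^{[y]}$ and $M^{[y]}$ are coprime monic polynomials of degrees $t$ and
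$\ep$. The roots of $T^{[y]}$ are distinct and give the tangents at $y$. The
roots of $M^{[y]}$ are the multiple roots of $H(X,y)$.

For $\ep=0$ the curve $T$ of the next lemma was introduced by Sz\H onyi
\cite{SzDir}; see also \cite{FST}. Related envelopes are constructed in
\cite{CSW}. The use of B\'ezout's theorem takes the place of the
Sz\H onyi--Weiner Lemma in \cite{CHK}.

\begin{lemma}\label{envelope}
Assume (A). There are coprime rational forms $T$ and $M$ of degrees $t$ and
$\ep$, monic in $X$, with $T(X,y)=T^{[y]}$ and $M(X,y)=M^{[y]}$ for all
$y\in\cK$. Consequently, for some form $G$,
\begin{equation}\label{HT}
HT=(X^q-XZ^{q-1})M+\kappa G .
\end{equation}
If a point of $\cD$ is on at most $k-\ep-2$ skew lines, then these lines are
also points of the curve $T$.
\end{lemma}
\proof
We look for a form $T\neq0$ of degree $t+\delta$ and $X$-degree at most $t$ such
that the coefficients of $X^{q-1},\dots,X^{q-t}$ in $HT$ vanish. There are
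$\sum_{i=0}^t(\delta+i+1)$ unknowns and $\sum_{i=1}^t(\delta+\ep+i+1)$ linear
equations, so a solution exists for $\delta=t\ep$. Divide it by the greatest
common divisor of its coefficients in $\GF(q)[Y,Z]$. Now $\delta\leq t\ep$.
Write $HT=X^qM+r$ with $\deg_Xr<q-t$, and let $\tau(Y,Z)$ be the coefficient of
$X^t$ in $T$.

For $y\in\cK$, equation \eqref{fibre} gives
\begin{equation}\label{cross}
X^q\bigl(M^{[y]}T(X,y)-M(X,y)T^{[y]}\bigr)=XM^{[y]}T(X,y)+r(X,y)T^{[y]} .
\end{equation}
Since $t+\ep+1<k\leq q$, the right-hand side has degree less than $q$, so both
sides vanish. Hence $T(X,y)=\tau(y)T^{[y]}$ and $M(X,y)=\tau(y)M^{[y]}$, and
\eqref{HT} follows. Here $\tau(y)\neq0$, because $Y-yZ$ does not divide $T$. In
particular $\delta\geq0$. A common factor of $T$ and $M$ would involve $X$, with
leading coefficient dividing $\tau$. It would give a common factor of $T^{[y]}$
and $M^{[y]}$. So $T$ and $M$ are coprime.

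It remains to prove $\delta=0$. We have $m_O(T)=\delta$ and $m_O(\kappa)=k$, and
$X^q-XZ^{q-1}$ does not vanish at $O$. By \eqref{HT} and B\'ezout's theorem, the
intersection numbers at $O$ satisfy
\[ \delta k\leq I_O(T,\kappa G)=I_O(T,M)\leq(t+\delta)(\ep+\delta). \]
If $1\leq\delta\leq t\ep$, this gives
$k\leq t+\ep+\delta+t\ep/\delta\leq(t+1)(\ep+1)$, contrary to (A).

Finally let $y\in\cD$ be on $t'\leq k-\ep-2$ skew lines. Then \eqref{fibre} holds
with coprime polynomials of degrees $t'$ and $\ep+t'-t$. By \eqref{HT} we have
$\deg_Xr\leq q-k+\ep+1$. So both sides of \eqref{cross} vanish again, and
$T^{[y]}$ divides $T(X,y)$.
\Qed

The next proof is the argument of St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{fnc}
Assume (A) and (B). Then every absolutely irreducible component $C$ of $T$ is
rational and Frobenius nonclassical.
\end{lemma}
\proof
Let $c=\deg C$. On each of the $k$ lines $y\in\cK$ the curve $C$ has $c$
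rational points, and $T_X\neq0$ at these points. As they are simple points of
$T$, the component $C$ is rational. Near such a point write $C$ as $X=x(Y)$,
$Z=1$. Then $\bx^q\cdot\nabla C=C_X\,(x^q-x-(Y^q-Y)x')$ on $C$. The last factor
vanishes at the point, and so does its derivative $-(Y^q-Y)x''$. Since
$2ck>c(q+c-1)$, B\'ezout's theorem shows that $C$ divides $\bx^q\cdot\nabla C$.
\Qed

For the rest of this section we assume (A), (B) and
\[ \text{(D)}\ \ 2k>q+2\ep . \]
By \eqref{HT}, $\Delta HT$ is the scalar product of $\bx^q$ and the triple
$(\Delta M,\,ZG,\,-X\Delta M/Z-YG)$, which is orthogonal to $\bx$. Divide this
triple by the greatest common divisor of its entries, and call the result
$\phi=(\phi_0,\phi_1,\phi_2)$. The removed factor divides $\Delta M$, so it is
coprime to $T$. Hence it is a product of lines of $\Delta H$. Let
$\cU_0\subseteq\cU$ and $\cD_0\subseteq\cD$ correspond to the remaining lines,
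with products $H_0$ and $\Delta_0$. Then
\[ F:=\Delta_0H_0T=\bx^q\cdot\phi,\qquad \bx\cdot\phi=0,\qquad \phi_0=\Delta_0M_0, \]
where $M_0$ divides $M$ and is monic in $X$. By \eqref{fibre}, $F$ is
squarefree. Put $R=H_0T$, $\ep_0=\deg M_0$, $N=|\cU_0|$ and $d=\deg\phi-1$. Then
\begin{equation}\label{degrees}
N=q-t+\ep_0,\qquad 0\leq d=|\cD_0|+\ep_0-1\leq q-k+\ep_0<q/2 .
\end{equation}

If $T$ is a product of lines, then $F$ is the R\'edei polynomial of a small
minimal blocking set. In that case the next lemma is a form of Sz\H onyi's
$1 \pmod p$ theorem \cite{SzBl}; for recent work on such sets see \cite{SziLin}.
We need it before knowing that $T$ splits.

\begin{lemma}\label{power}
We have $\phi=\bff\times\bx$, where the entries of $\bff$ are $p$-th powers of
degree $d$.
\end{lemma}
\proof
Since $\bx\cdot\phi=0$, we can write $\phi=\bw\times\bx$ with $\deg\bw=d$. By
Lemma~\ref{fnc}, at a general point of any component of $F$ both $\nabla F$ and
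$\phi\neq0$ are orthogonal to the independent vectors $\bx$ and $\bx^q$. So they
are proportional there. Hence $\bw\cdot\nabla F=WF$, where $W$ is zero or of
degree $d-1$. This says $\bx^q\cdot((\bw\cdot\nabla)\phi-W\phi)=0$. As $2d<q$,
\eqref{obs} gives $(\bw\cdot\nabla)\phi=W\phi$. Also
$(\bx\cdot\nabla)\phi=(d+1)\phi$.

Consider the quadratic form $\sum_{i,j} v_iv_j\partial_i\phi_j$ in $\bv$ over the
field $\GF(q)(X,Y,Z)$. By the last two equations it vanishes on the span of
$\bx$ and $\bw$, which is the plane $\phi\cdot\bv=0$. By Gauss's lemma it is a
polynomial multiple of $\phi\cdot\bv$. Its degree in $\bx$ is smaller, so it is
zero. Thus the matrix $(\partial_i\phi_j)$ is alternating. In other words
$\partial_i\phi=\bff\times\mathbf e_i$ for some triple $\bff$, where the
$\mathbf e_i$ are the unit vectors.

Differentiating $\bx\cdot\phi=0$ now gives $\phi=\bff\times\bx$. Differentiating
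this gives $\partial_i\bff\times\bx=0$, so $\partial_i\bff$ is a multiple of
$\bx$. For distinct $i,j,l$ we have
$\partial_if_j=\pm\partial_l\partial_i\phi_i=0$. Hence $\partial_i\bff=0$ for all
$i$.
\Qed

So $F=\det(\bx,\bx^q,\bff)$. If $d=0$, then $F$ is the product of the $q+1$
rational lines through the point $\bff$, and $\ep_0=0$. For the rest of the
section let $d>0$. Write $\bff=\bg^s$, where the power $s$ of $p$ is as large as
possible, and put $Q=q/s$. Then $p\leq s\leq d$, $Q>2$, and the entries of $\bg$
are coprime. With $\psi=\bx^Q\times\bg$ we have
\begin{equation}\label{shape}
F=\bx\cdot\psi^s,\qquad \nabla F=\psi^s .
\end{equation}
This shape of $F$ is preserved by rational linear changes of coordinates.

\begin{lemma}\label{mods}
We have $s\mid\ep_0$, and both $M_0$ and $R-XR_X$ lie in $\GF(q)[X^s,Y,Z]$.
Let $y$ be a rational direction. If $y\notin\cD_0$, then
$R(X,y)=(X^q-X)M_0(X,y)$. If $y\in\cD_0$, then $R(X,y)$ is an $s$-th power.
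\end{lemma}
\proof
The first sentence follows from $\Delta_0M_0=Zg_1^s-Yg_2^s$ and \eqref{shape}.
The case $y\notin\cD_0$ follows from $F=(\bx^q-\bx)\cdot\phi$. By Euler's
identity $(M_0)_Y=ZM_1$ and $(M_0)_Z=-YM_1$, where $M_1$ is zero or of degree
$\ep_0-2$. Since $F_X=Y^qf_2-Z^qf_1=-Y^q(\phi_0)_Y-Z^q(\phi_0)_Z$, we get
\begin{equation}\label{RX}
R_X=\gamma M_0-(Y^qZ-YZ^q)M_1,\qquad \gamma=-\sum_{L}L^{q-1},
\end{equation}
where $L$ runs over the lines of $\Delta_0$. Their number is
$d+1-\ep_0\equiv1\pmod p$. So the rational zeros of $\gamma$ are exactly the
elements of $\cD_0$. For $y\in\cD_0$ this gives $R_X(X,y)=0$, as required.
\Qed

\begin{lemma}\label{gap}
Either $\ep_0=0$ or $\ep_0\geq t$.
\end{lemma}
\proof
Let $\ep_0>0$, so that $\ep_0\geq2$. We first show $M_1\neq0$. Suppose $M_1=0$,
put $Z=1$ and let $y\in\cK$. From $F=(X^q-X)\Delta_0M_0+(Y^q-Y)\phi_1$ we get
$F_Y(X,y)\equiv-\phi_1(X,y)$ modulo $M_0(X,y)$. A root of $M_0(X,y)$ of
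multiplicity $\mu$ gives a point on $\mu+1$ lines of $H_0$. So it is a root of
$F_Y(X,y)$ of multiplicity at least $\mu$. Hence $M_0(X,y)$ divides
$\phi_1(X,y)$. The remainder of $\phi_1$ on division by $M_0$ is therefore
divisible by $\kappa$. It is zero, since $d+1<k$ by (D). Then $M_0$ divides all
entries of $\phi$, a contradiction.

For a rational line $y$ through $O$, let $e_y$ be its multiplicity as a
component of $R_X$. By \eqref{RX}, $R_X$ has $X$-degree $\ep_0$ and leading
coefficient $\gamma$. So $e_y=0$ unless $y\in\cD_0$, and the $e_y$-th power of
the line divides $(Y^qZ-YZ^q)M_1$. Thus $\sum e_y\leq|\cD_0|+\ep_0-2=d-1$.

Remove the line $y$ from $R_X$, and let $o_z$ be the intersection number of the
remaining curve with $y$ at a point $z\neq O$. Then $\sum_{z\in y}o_z\leq\ep_0$.
If $z$ is on $\mu_z$ lines of $H_0$, then $\mu_z-1\leq m_z(R_X)\leq e_y+o_z$.
Therefore $\sum_{z\in y}\mu_z(\mu_z-1)\leq Ne_y+\ep_0(e_y+\ep_0+1)$. The sum of
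the left-hand sides over all $y$ is $N(N-1)$, so
\[ N(N-d)\leq\ep_0\bigl(d-1+(q+1)(\ep_0+1)\bigr). \]
By \eqref{degrees} and (A), $N-d\geq k-t>(t+1)\ep_0$. Suppose that
$j=t-\ep_0\geq1$. We obtain $(q-j)(t+1)<d-1+(q+1)(t+1-j)$, that is,
$j(q-t)<d+t$. Then $q-2t<d\leq q-k+\ep_0$, so $k<3t$. This contradicts (A),
because $\ep\geq2$.
\Qed

The last lemma of this section adapts an idea of Ball \cite{Ball}.

\begin{lemma}\label{line}
If $t<q/2$, then $H_0$ has a line $L$ such that
$\sum_z(m_z(F)-1)\leq(s+1)d$, where $z$ runs over the rational points of $L$.
\end{lemma}
\proof
By the choice of $s$, some $\partial_i\bg$ is non-zero. Then
$\bg\times\partial_i\bg\neq0$, as the entries of $\bg$ are coprime. The degree of
this triple is $2d/s-1<Q$. So $J=\det(\bx^Q,\bg,\partial_i\bg)\neq0$ by
\eqref{obs}. The forms $g_1^s=(\phi_0)_Z$ and $g_2^s=-(\phi_0)_Y$ have $X$-degree
at most $\ep_0$. Hence $\deg_XJ\leq Q+2\ep_0/s<N$, and some line
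$L=\lambda\cdot\bx$ of $H_0$ does not divide $J$. Then $L^2$ does not divide
$\lambda^Q\cdot\bg$. Otherwise $\lambda^Q$ would be orthogonal to all three
columns of $J$ along $L$.

Change coordinates so that $L=x_0$. Now $x_0^2\nmid g_0$, while $x_0\mid F$
gives $x_0\mid g_0$. Let $\xi\neq0$ be the restriction of $g_0/x_0$ to $L$. Its
degree is $d/s-1$. Let $z\in L$, say with $x_2\neq0$. The restriction of
$\psi_1/x_0$ to $L$ is $x_2^Q\xi$. So by \eqref{shape}
\[ m_z(F)-1\leq s\,m_z(\psi_1)\leq s(1+\mathrm{ord}_z\,\xi). \]
At rational points $\nabla F=-\phi$, and $\phi$ does not vanish identically on
$L$. So at most $d+1$ terms of the sum are non-zero. The sum is therefore at
most $s(d+1)+s(d/s-1)=(s+1)d$.
\Qed

\section{Proof of the main theorem}\label{sec:main}

We begin with a lemma on lacunary polynomials. Equations of this kind occur in
the work of R\'edei \cite{Redei} and in \cite{BBBSS,Ball}. Here, however,
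$X^Q+h$ need not be fully reducible.

\begin{lemma}\label{lac}
Let $p$ be odd and let $Q$ be a power of $p$. Suppose that $h,\vt\in\GF(q)[X]$
satisfy $h'=\vt^p$, $\vt'\neq0$ and $X^Q+h=(X+h^p)h'$. Then
$\vt'/\vt=-\rho'/\rho$, where $\rho$ is a squarefree common divisor of $\vt$ and
$X+h^p$, and $\rho'=v^p$ for a polynomial $v$.
\end{lemma}
\proof
Comparing degrees gives $Q/p=\deg h+\deg\vt>1$. Put $r=h\vt-X^{Q/p}$. Then
\[ h=r^p+X\vt^p,\qquad r'=\vt^{p+1}+h\vt',\qquad r''=2\vt^p\vt'+h\vt''. \]
The first equation gives $\deg r\leq(\deg h)/p$. The second then gives
$\deg h=(p+1)\deg\vt-\deg\vt'$. Moreover
$r''\vt'-r'\vt''=\vt^p(2\vt'^2-\vt\vt'')$, and the left-hand side has degree
less than $(2+1/p)\deg\vt$. So $2\vt'^2=\vt\vt''$. This means that
$\zeta=\vt/\vt'$ satisfies $\zeta'=-1$.

It follows that every root of $\vt$ has multiplicity $0$ or $-1$ modulo $p$. Let
$\rho$ be the monic squarefree polynomial whose roots are those of the second
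kind. Then $\zeta=-\rho/\rho'$, and $\zeta'=-1$ gives $\rho''=0$. Hence
$\rho=u^p+Xv^p$ for some polynomials $u,v$, and $\zeta=-X-\omega^p$ with
$\omega=u/v$. Put $\sigma=r-\vt\omega$. Then
\begin{equation}\label{sigma}
\sigma^p=h+\vt^p\zeta=r'/\vt',\qquad \sigma'=\vt'(\sigma^p-\omega-\zeta\omega').
\end{equation}
Since $\deg h\leq p\deg\vt+\deg\rho$, we have $\deg r\leq\deg\vt+(\deg\rho)/p$.
The polynomial $v\sigma$ satisfies $(v\sigma)^p=-\rho r'/\vt$, so its degree is
less than $(1/p+1/p^2)\deg\rho$. Also $\deg v<(\deg\rho)/p$. Thus the polynomial
$v^2\sigma'=(v\sigma)'v-(v\sigma)v'$ has smaller degree than $\rho$.

At a root of $\rho$ we have $v\neq0$, and $\vt'=0$ because $p-1\geq2$. So
$v^2\sigma'$ vanishes there by \eqref{sigma}. Hence $\sigma'=0$ and
$\sigma^p=\omega+\zeta\omega'$. At a root of $\rho$ we also have $\zeta=0$.
There $h=\sigma^p=\omega$, and so $X+h^p=-\zeta=0$.
\Qed

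\begin{proposition}\label{split}
Assume (A)--(D) and $\ep_0=0$. Then $T$ is a product of rational lines.
\end{proposition}
\proof
We may assume $d>0$. By \eqref{degrees}, (B) and (C),
\begin{equation}\label{Nbig}
|\cD_0|=d+1,\qquad N=q-t\geq2d,\qquad N>q/p\geq Q .
\end{equation}
Write $\bg=(P,\beta,\alpha)$. As $\ep_0=0$, the forms $\alpha$, $\beta$ and
$\eta=\psi_0=Y^Q\alpha-Z^Q\beta$ do not involve $X$. We have
$R_X=\gamma=\eta^s/\Delta_0$ and $\deg\eta=Q+d/s$.

\step{Step 1. The zeros of $\eta$ are the elements of $\cD_0$, and $s\geq3$.}
The rational zeros of $\gamma$ were found in the proof of Lemma~\ref{mods}. At a
non-rational zero $y$, the polynomial $R(X,y)$ would be an $s$-th power of
degree $q$. But the lines of $H_0$ give it $N>Q$ distinct roots. So there is no
such zero.

Suppose $s=2$. Then $t<q/2$; let $L$ be the line of Lemma~\ref{line}. At a common
point of $L$ and $T$ we have $R_X=0$, so this point is rational. The other $N+d$
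lines of $\Delta_0H_0$ also meet $L$ in rational points. Hence $N+d+1\leq3d$,
contrary to \eqref{Nbig}.

\step{Step 2. A differential equation.}
Change the coordinates $Y,Z$ so that $\infty\notin\cD_0$, and put $Z=1$. From now
on we regard polynomials as elements of $\GF(q)(Y)[X]$, and $\deg$ is the degree
in $X$. We identify a line of $H_0$ with the root $x=b-aY$. We have
\[ \Delta_0=\beta^s-Y\alpha^s,\qquad \Delta_0R=X^q\Delta_0+X\eta^s-(Y^q-Y)P^s . \]
Suppose that every positive exponent of $X$ in $P$ is one of $1,s,s^2,\dots$.
Then $R$ is an additive polynomial plus a constant, so its $q$ distinct roots
form a coset of an additive group. The roots lying in $\GF(q)+\GF(q)Y$ form a
coset of a subgroup of order at least $N>q/p$. So all roots lie there, and we
are done.

Assume therefore that some other exponent occurs. We shall reach a
contradiction. Put $n=s\deg P\leq d$ and
\[ \Psi=\frac{\psi_1}{\eta}=\frac{P-X^Q\alpha}{\eta},\qquad
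   A=\frac{P^s-X\alpha^s}{\Delta_0},\qquad\text{so that }\deg A=n . \]
For a line $x=b-aY$ of $H_0$, the equation $R(x)=0$ gives
\begin{equation}\label{online}
P(x)=b^Q\alpha-a^Q\beta,\qquad \Psi(x)=a^Q,\qquad A(x)=-a=x'.
\end{equation}
So $x$ is a root of $\Psi_Y+A\Psi_X$. This polynomial has degree at most
$\max\{Q,d+d/s\}<N$. Hence
\begin{equation}\label{pde}
\Psi_Y+AP_X/\eta=0 .
\end{equation}
If $P_X=0$, then $\Psi$ is a $p$-th power. Then so are $P/\eta$, $\alpha/\eta$
and $\beta/\eta=Y^Q\alpha/\eta-1$, against the maximality of $s$. So $P_X\neq0$.
Let $j=\deg P_X<d/s$. Comparing degrees in \eqref{pde} gives $n+j=Q$.
Consequently the number of simple zeros of $\eta$ is at least
\begin{equation}\label{simple}
2(d+1)-(Q+d/s)>d-2d/s\geq d/s .
\end{equation}
Now differentiate \eqref{pde} with respect to $X$, using
$A_X=\Delta_0'/\Delta_0$. All terms except $AP_{XX}/\eta$ have degree less than
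$n$. So $P_{XX}=0$ and $(\Delta_0P_X/\eta)_Y=0$. Thus
\begin{equation}\label{ppower}
\Delta_0P_X/\eta\ \text{ is a $p$-th power.}
\end{equation}

\step{Step 3. The first non-additive term.}
Let $D^{(l)}$ be the $l$-th Hasse derivative in $X$, and put $P_l=D^{(l)}P$. Let
$i$ be the least positive integer outside $\{1,s,s^2,\dots\}$ with $P_i\neq0$.
Let $e\geq p$ be the largest power of $p$ such that $P_X$ is a polynomial in
$X^e$, with $e=\infty$ if $j=0$. If $e$ is finite, then
$P_{e+1}=(P_e)_X=D^{(e)}P_X\neq0$. So $i\leq e+1$.

Suppose $i\leq e$. We have $D^{(i)}A=0$, because $P_{i/s}=0$ if $s\mid i$. Also
$D^{(l)}P_X=0$ for $0<l<i$, and $i<Q$. So applying $D^{(i)}$ to \eqref{pde} gives
$(P_i/\eta)_Y=-A\,D^{(i)}P_X/\eta$. The left-hand side has degree less than $n$,
so both sides vanish. Thus each coefficient of $P_i$ is $\eta$ times a $p$-th
power in $\GF(q)(Y)$. Being a polynomial, it vanishes at every simple zero of
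$\eta$. Its degree in $Y$ is less than $d/s$, so \eqref{simple} gives $P_i=0$, a
contradiction.

Hence $i=e+1$. Since $P_e\neq0$, the number $e$ is one of $s,s^2,\dots$.

\step{Step 4. We have $s=p$ and $d<Q$.}
By \eqref{simple} there is a simple zero $y$ of $\eta$ with $P_{e+1}(X,y)\neq0$.
Note that $\alpha(y)^s=-\Delta_0'(y)\neq0$. Put $h=-P(X,y)/\alpha(y)$ and
$w=X+h^s$. Multiplying \eqref{pde} by $\eta^2$ and substituting $Y=y$ gives
\begin{equation}\label{onevar}
X^Q+h=wh'.
\end{equation}
As $n+j=Q$, we get $\deg w=n$ and $\deg h'=j$. Write $h'=\vt^e$. Then $(\vt')^e$
is a non-zero constant multiple of $P_{e+1}(X,y)$.

For $\xi\in\GF(q)$ let $\mu(\xi)$ be the number of lines of $H_0$ through
$(\xi,y)$, so that $\sum\mu(\xi)=N$. Since $R_X$ vanishes to order $s-1$ at $y$,
we have $\mu(\xi)\leq s$. We claim that
\begin{equation}\label{three}
\mu(\xi)\geq1\Rightarrow w(\xi)=0,\quad
\mu(\xi)\geq2\Rightarrow\vt(\xi)\neq0,\quad
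\mu(\xi)\geq3\Rightarrow\vt'(\xi)=0 .
\end{equation}
The first implication follows from $P(x)^s-x\alpha^s=-a\Delta_0$. Let $x$ and
$x+\chi$ be two lines through the point, where $\chi=c(y-Y)$ and $c\neq0$. By
\eqref{online},
\[ P(x+\chi)-P(x)=c^Q\bigl(\eta-(Y-y)^Q\alpha\bigr), \]
which has a simple zero at $y$. So $P_X(\xi,y)\neq0$, which is the second
implication. A third line has the form $x+\lambda\chi$ with
$\lambda\in\GF(q)\setminus\{0,1\}$. The same formula gives
\[ \sum_{l\geq1}(\lambda^l-\lambda^Q)P_l(x)\chi^l=0 . \]
The coefficient of $Y-y$ shows that $\lambda^Q=\lambda$, so $\lambda^s=\lambda$.
By Step 3 all terms with $l\leq e$ now vanish. The next term gives
$(\lambda^2-\lambda)P_{e+1}(\xi,y)=0$. This proves \eqref{three}.

It follows that $N\leq2n+(s-2)j/e<2Q$. By \eqref{Nbig} we get $s<2p$ and $d<Q$.
So $s=p$, and $p$ is odd by Step 1.

\step{Step 5. The case $e=p$.}
Apply Lemma~\ref{lac} to \eqref{onevar}. The $\deg\rho$ roots of $\rho$ are roots
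of $w$, and by \eqref{three} each of them carries at most one line. A point
carrying three or more lines is a zero of $\vt'/\vt$, hence of $v$. Therefore
\[ N\leq2n-\deg\rho+(p-2)\deg v<2n\leq2d, \]
contrary to \eqref{Nbig}.

\step{Step 6. The case $e\geq p^2$.}
Applying $D^{(p)}$ to \eqref{onevar} gives $D^{(p)}h=(h')^{p+1}$, so
$(p+1)j<d/p$. Put $\delta=Q-d$. Since $n\leq d$ and $n+j=Q$,
\begin{equation}\label{small}
0<\delta\leq j<d/p^2 .
\end{equation}
Now let $y$ run over $\cD_0$. Let $\nu_y$ and $o_y$ be the exponents of $Y-y$ in
$\eta$ and in $P_X$, and put $\pi_y=\nu_y-1-o_y$. By \eqref{ppower},
$p\mid\pi_y$. The leading coefficient of $P_X$ shows that
$\sum o_y\leq d/p-1-j$. So by Step 1
\[ \sum(\nu_y-1)=\delta+d/p-1,\qquad \sum\pi_y\geq\delta+j . \]

Fix $y$ with $\pi_y>0$. Let $z=(\xi,y)$ be a point on $\mu_z\geq1$ lines of
$H_0$, and put $m=m_z(\psi_1)$. By \eqref{online}, $\psi_1$ vanishes at $z$ to
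order at least $\nu_y$ along each of these lines. If $m<\nu_y$, then they all
belong to the tangent cone of $\psi_1$, so $\mu_z\leq m$.

If $m\geq\nu_y$, then $P_X=(\psi_1)_X$ has multiplicity at least $\nu_y-1$ at
$z$. So $\xi$ is a root of multiplicity at least $\pi_y$ of $P_X/(Y-y)^{o_y}$
evaluated at $Y=y$. There are at most $j/\pi_y$ such points. Since $R_X$ vanishes
to order $p\nu_y-1$ at $y$, they satisfy $\mu_z\leq p\nu_y\leq m+(p-1)\nu_y$.

The sum of the multiplicities $m$ is at most $\deg\psi_1(X,y)=Q$. Hence
$(N-Q)\pi_y\leq(p-1)j\nu_y$. Here $\nu_y\geq p+1$, so
$\nu_y\leq(1+1/p)(\nu_y-1)$. Sum over all $y$ with $\pi_y>0$, and use
$N-Q\geq d-\delta$ and $pj<d$. We obtain
\[ (d-\delta)(\delta+j)\leq(1-p^{-2})\,j\,(d+p\delta)<(1-p^{-2})\,d\,(\delta+j). \]
Thus $\delta>d/p^2$, contrary to \eqref{small}.
\Qed

\begin{theorem}\label{main}
Let $\cS$ be a set of $k+q-t+\ep$ points in $\PG(2,q)$, where $q$ is a power of
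the prime $p$. Let $\ell$ be a $k$-secant of $\cS$, $2\leq k\leq q$, and suppose
that each point of $\ell\cap\cS$ is on exactly $t\geq1$ tangents. If
\[ (t+1)(\ep+1)<k,\qquad 2k\geq q+t\qquad\text{and}\qquad t<q-q/p, \]
then these $kt$ tangents are the lines joining $\ell\cap\cS$ to a set $\cP$ of
$t$ points off $\ell$. If a point of $\ell\setminus\cS$ is on at most $k-\ep-2$
skew lines, then each of these lines also meets $\cP$.
\end{theorem}
\proof
By Lemmas~\ref{envelope} and \ref{fnc} it suffices to show that all components
of $T$ are lines. If not, then $t>\sqrt q$ by Theorem~\ref{BH}. Then (A) gives
$\ep<t$, and (A) and (B) give
\[ k-\ep>\frac{kt}{t+1}\geq\frac{t(q+t)}{2(t+1)}>\frac q2 . \]
So (D) holds. By Lemma~\ref{gap}, or trivially if $d=0$, we have $\ep_0=0$. Now
Proposition~\ref{split} gives a contradiction.
\Qed

\begin{corollary}\label{semiarc}
Let $\cS_t$ be a $t$-semiarc in $\PG(2,q)$ with a $k$-secant $\ell$, where
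$k\geq(q+t)/2$. If $|\cS_t|<k+q-t+\frac{k}{t+1}-1$, then the tangents at the
points of $\ell\cap\cS_t$ belong to $t$ pencils with carriers off $\ell$.
\end{corollary}
\proof
The size condition is (A). It gives $t<q$, so $\cS_t$ has a point off $\ell$.
The tangents at this point show that $k\leq q+1-t$. Together with $t+1<k$ this
gives $t<q/2$, so (C) holds.
\Qed

The case $\ep=0$ is an extension theorem for the direction problem. Sz\H onyi
\cite{SzDir} and Sziklai \cite{SziDir} proved such theorems for
$|\cU|>q-\sqrt q$. For $|\cU|>q-\sqrt q/2$ their bound on the number of
directions can be slightly better than the one below. For prime $q$ the
corollary is due to Sz\H onyi \cite{SzAround}.

\begin{corollary}
Let $\cU\subset\AG(2,q)$ with $q/p<|\cU|<q$. If $\cU$ determines fewer than
$(|\cU|+3)/2$ directions, then it is contained in a set of $q$ points determining
the same directions.
\end{corollary}
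\proof
This is clear for $|\cU|=2$. Otherwise add the non-determined directions to
$\cU$, and apply Theorem~\ref{main} with $t=q-|\cU|$ and $\ep=0$. The $q$ points
of $\cU\cup\cP$ meet all $q$ lines in each of these directions.
\Qed

We turn to sharpness. In the next three examples $\cS=\cU\cup\cK$, where $\cU$ is
an affine set and $\cK$ is a set of directions. In each of them one of (A), (B),
(C) fails by one, and so does the conclusion of Theorem~\ref{main}. The second
example is of Megyesi's type, see \cite{SzAround}.

\begin{example}\rm
Let $t,\ep\geq1$ and $k=(t+1)(\ep+1)\leq q-1$, and let $\omega$ be a primitive
element of $\GF(q)$. Put $\cK=\{\omega^j:0\leq j<k\}$ and
\[ \cU=\{(0,b):b\neq1,\omega,\dots,\omega^t\}\cup\{(-\omega^{-(t+1)i},0):0\leq i\leq\ep\}. \]
For $0\leq l\leq t$, the line of slope $\omega^j$ through $(0,\omega^l)$ meets
$\cU$ exactly when $j\equiv l\pmod{t+1}$. So each point of $\cK$ is on $t$
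tangents. Each of the $t+1$ points $(0,\omega^l)$ is on $t(\ep+1)>t$ of these
tangents, so $t$ pencils do not suffice. Conditions (B) and (C) hold, for
instance, if $k=q-1$.
\end{example}

\begin{example}\rm\label{megyesi}
Let $q=3t+1\geq7$. Let $\cU$ consist of the points $(a,0)$ and $(0,a)$, where $a$
is a cube or zero, and let $\cK$ be the set of non-cubes. Then $\ep=0$ and
$2k=4t=q+t-1$, and (A) and (C) hold. The line with slope $y\in\cK$ and intercept
$c$ is a tangent exactly when $1,y^t,c^t$ are the three cube roots of unity. So
the tangents lie on the irreducible curve $X^t+Y^t+Z^t$. Hence $t$ pencils
contain at most $t^2<kt$ of them.
\end{example}

\begin{example}\rm
Let $q=p^3$, $\cU=\GF(p)^2$ and $\cK=\GF(q)\setminus\GF(p)$. Then $\ep=0$ and
$t=q-q/p$, and (A) and (B) hold. A set $\cP$ as in Theorem~\ref{main} would
extend $\cU$ to $q$ points determining $p+1$ directions, contrary to
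Theorem~\ref{ball}.
\end{example}

Our last example is a semiarc. It shows that, whenever $t+1$ is a prime power,
the bound $\ep<\frac k{t+1}-1$ of Corollary~\ref{semiarc} cannot be replaced by
$\ep\leq\frac k{t+1}$.

\begin{example}\rm\label{trace}
Let $\GF(q)=\GF(z)(\omega)$ have degree at least $3$ over $\GF(z)$, with trace
$\Tr$. The affine set
\[ \cW=\{(i:b:i\omega+j)\ :\ (0,0)\neq(i,j)\in\GF(z)^2,\ \Tr(b)=0\} \]
has $q/z$ points on each of $z+1$ vertical lines. The line with slope $y$ and
intercept $c$ meets the part of $\cW$ indexed by $(i:j)$ if and only if
$i\,\Tr(y+c\omega)+j\,\Tr(c)=0$. So it is a $(z+1)$-secant of $\cW$ if both
traces vanish, and a $1$-secant otherwise. For a line through $(0,b)$ the first
case means $\Tr(y+b\omega)=0$. For a line through $(1:b:\omega+j)$ it means
$\Tr((b-y)/(\omega+j))=0$.

Choose $y_0$ outside the $z+1$ hyperplanes $\Tr(y)=0$ and
$\Tr(y/(\omega+j))=0$, $j\in\GF(z)$. This is possible: $z+1$ hyperplanes cover
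the space only if they form a pencil, whereas $1,1/\omega,1/(\omega+1)$ are
independent. Each point of $\cW$ is then on exactly one $(z+1)$-secant with slope
in $y_0\GF(z)$. Delete from $\cW$ a set of $z$ points $(0,b)$ with distinct
values of $\Tr(b\omega)$, and add the directions in
$\GF(q)\setminus y_0\GF(z)$.

Each added direction is on $z-1$ tangents, all through deleted points. Each
remaining affine point is on $z-1$ tangents, all with slopes in $y_0\GF(z)$. So we
have a $t$-semiarc with $t=z-1$, $k=q-z$ and $\ep=q/z-1=k/(t+1)$. Each of the
$t+1$ deleted points is on $t(q/z-1)>t$ tangents at the added directions. Hence
$t$ pencils do not suffice.
\end{example}

Example~\ref{megyesi} shows the sharpness of (B) only for $t=(q-1)/3$. We do not
claim that (B) is optimal for each $t$ separately, or for semiarcs.

\section{Semiarcs and blocking sets}\label{sec:blsets}

Following \cite{CHK}, we add the carriers of the pencils to obtain a blocking
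set. We then show that $\ell$ is a R\'edei line of its minimal part, that is,
exactly $q$ points of this part lie off $\ell$. For this reason no
classification of general small blocking sets is needed.

\begin{theorem}\label{char}
Let $\cS_t$ be a $t$-semiarc of size $k+q-t+\ep$ in $\PG(2,q)$, and let the line
at infinity $\ell$ be a $k$-secant. Suppose that
\[ k\geq\frac{q+t}2\qquad\text{and}\qquad
   \ep<\min\Bigl\{\frac k{t+1}-1,\ k-\frac q2\Bigr\}. \]
Then one of the following holds.
\begin{enumerate}
\item $k=q-t$, and $\cS_t$ has a second $(q-t)$-secant, which meets $\ell$
outside $\cS_t$.
\item There are a proper subfield $\GF(z)$, $z\geq3$, and a $\GF(z)$-linear set
$\cW$ of $q$ affine points, with set of determined directions $\cD_0$, such that
\[ \cS_t=(\cW\setminus\cP)\cup\bigl(\ell\setminus(\cD_0\cup\cE)\bigr)\cup\cX . \]
Here $\cP\subset\cW$ has $t$ points, $\cE\subset\ell\setminus\cD_0$ has at most
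$t$ points, and $\cX$ consists of $\ep$ affine points outside $\cW$.
If $t<\sqrt q$, then $|\cE|=t$, and moreover $\cX=\emptyset$, except possibly
when $q=z^2$ and $t>z/2$.
\end{enumerate}
\end{theorem}
\proof
Conditions (A), (B) and (D) hold, and $t<q/2$ as in Corollary~\ref{semiarc}. Let
$\cP$ be the set given by Theorem~\ref{main}. With the notation of
Section~\ref{sec:curves}, put $\cW=\cU_0\cup\cP$, $\cE=\cD\setminus\cD_0$ and
$\cX=\cU\setminus\cU_0$. Then $R$ is the R\'edei polynomial of $\cW$, and
\[ |\cX|=\ep-\ep_0,\qquad k+d=q+\ep_0-|\cE| . \]
If $d=0$, then $\cW\cup\cD_0$ is a line and $\ep_0=0$; in this case put $s=q$. If
$d>0$, then $F$ is a product of $q+d+1$ rational lines. So Lemma~\ref{line} gives
$q\leq sd$, and hence $s\geq3$. In both cases $(t+1)\ep_0/s\leq d$ by (A).

We count the $t(q-t+\ep_0)$ tangents at the points of $\cU_0$. By
Lemma~\ref{mods}, in each direction of $\cE$ at least $q-\ep_0/s$ lines meet
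$\cW$ in one point. At most $t+\ep-\ep_0$ of them meet $\cP\cup\cX$, and the
others are such tangents. If $|\cE|\geq t+1$, then
\[ (t+1)(q-\ep_0/s-t-\ep+\ep_0)\leq t(q-t+\ep_0). \]
This gives $q-t+\ep_0\leq(t+1)\ep+(t+1)\ep_0/s<k+d$, that is, $|\cE|<t$, a
contradiction. So $|\cE|\leq t$. If $d=0$, then the tangents at a point of
$\cU_0$ all have direction in $\cE$. Then $|\cE|=t$ and we are in case 1.

Let $d>0$. Suppose that a tangent at a point of $\cU_0$ has direction in $\cD_0$
or meets $\cP$. By Lemma~\ref{mods} it contains at least $s\geq3$ points of
$\cW$, so at least two points of $\cP$. Let $n_y$ be the number of points of
$\cP$ that are joined to another point of $\cP$ in direction $y$. Then
$\sum n_y\leq t(t-1)$. A direction $y\in\cE$ contributes at most $q-t+n_y$
tangents to our count, and a direction $y\in\cD_0$ at most $n_y$. Hence
\[ t(q-t+\ep_0)\leq|\cE|(q-t)+t(t-1). \]
This gives $\ep_0<t$, so $\ep_0=0$ by Lemma~\ref{gap}. It also gives $|\cE|=t$ if
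$t<\sqrt q$. Now $|\cW|=q$, and by Lemma~\ref{mods} the set $\cW$ determines
exactly the $d+1$ directions of $\cD_0$. Theorem~\ref{ball} provides the subfield
$\GF(z)$, with $d\geq q/z$.

It remains to prove the assertion on $\cX$. Let $t<\sqrt q$, assume that
$q\geq z^3$ or $t\leq z/2$, and suppose that $x\in\cX$. The $d+1$ lines joining
$x$ to $\cD_0$ contain $d$ points of $\cW$ in total, and each contains a multiple
of $z$. So $d'=d-d/z$ is an integer, and at least $d'+1$ of these lines miss
$\cW$. Note that $d'\geq z-1$, that $d'\geq z^2-z$ if $q\geq z^3$, and that
$k\leq q-d\leq zd'$. Among the lines through $x$ that have direction in $\cD$ and
miss $\cU_0$, all but $t$ contain another point of $\cX$.

\step{The case $t\leq z-2$.}
Here no tangent at a point of $\cU_0$ has direction in $\cD_0$. So all lines
joining $\cU_0$ to $\cE$ are tangents, and every line joining $\cX$ to $\cE$
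meets $\cP$. Let $E(Y,Z)$ be the product of the $t$ lines corresponding to $\cE$.
For each $x'\in\cX$ the line $x'$ of the dual plane then divides $T-c_{x'}E$ for
some constant $c_{x'}$. If $xx'$ has direction in $\cD_0$, then $E\neq0$ at the
common point of the two dual lines, so $c_{x'}=c_x$. As $T-c_xE$ has degree $t$,
there are at most $t-1$ such points $x'$. Thus $d'+1\leq2t-1$. This is false
both for $q\geq z^3$ and for $t\leq z/2$.

If $t\leq z/2$, then $t\leq z-2$. So in the remaining cases $q\geq z^3$.

\step{The case $t=z-1$.}
A tangent at a point of $\cU_0$ with direction in $\cD_0$ contains all of $\cP$,
so there is at most one. Hence at most one line joining $\cU_0$ to $\cE$ is not a
tangent. So at least $t-1$ of the lines joining $x$ to $\cE$ miss $\cU_0$. This
gives $\ep-1\geq(d'+1)+(t-1)-t$. Then $(t+1)(\ep+1)>zd'\geq k$, contrary to (A).

\step{The case $t\geq z$.}
We have $\ep-1\geq d'+1-t$. Put $r=q^{1/3}\geq z\geq3$. Then
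$d'\geq q(z-1)/z^2\geq r^2-r$, so
\[ d'+3-z\geq r^2-2r+3\geq2r^2/3>\sqrt q>t . \]
Thus $z\leq t\leq d'+2-z$. By concavity,
\[ (t+1)(\ep+1)\geq(t+1)(d'+3-t)\geq(z+1)(d'+3-z)>zd'\geq k, \]
again contrary to (A).
\Qed

The semiarcs of case 1 were classified by Csajb\'ok \cite{long}. Those of case 2
with $|\cE|=t$ and $\cX=\emptyset$ are the ones constructed in
\cite[Example 2.8]{CHK}. So the description is complete for $t\leq\sqrt q/2$, and
for $t<\sqrt q$ if $q$ is not a square. For larger $t$ we have not determined
which sets $\cP$, $\cE$ and $\cX$ occur in case 2. Example~\ref{trace} with
$z\geq3$ shows that the theorem fails for $\ep=k/(t+1)$.

If $t<\sqrt q$, then in case 2 we have $|\cS_t|=2k+d+\ep\geq2k+q/z$. This explains
the thresholds of order $q^{1/2}$ and $q^{2/3}$ in \cite[Theorem 4.7]{CHK}. If
$q$ is prime, then case 2 cannot occur, and by \cite[Theorem 22]{long} a semiarc
of case 1 with $\gcd(q,t)=1$ lies in a vertexless triangle. This gives the
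following extension of \cite[Theorem 4.6, part 3]{CHK}, which requires
$t<\sqrt p$ and $k>p-p/t+1$.

\begin{corollary}
Let $\cS_t$ be a $t$-semiarc in $\PG(2,p)$, $p$ prime, with a $k$-secant, where
$k\geq(p+t)/2$. If
$|\cS_t|<\min\{k\frac{t+2}{t+1}+p-t-1,\ 2k+\frac p2-t\}$, then $\cS_t$ has two
$(p-t)$-secants and lies in a vertexless triangle.
\end{corollary}

\small
\begin{thebibliography}{20}

\bibitem{Ball}
S.~Ball: {\it The number of directions determined by a function over a finite
field}, J. Combin. Theory Ser. A 104 (2003), 341--350.

\bibitem{BBBSS}
A.~Blokhuis, S.~Ball, A.~E.~Brouwer, L.~Storme and T.~Sz\H onyi: {\it On the
number of slopes of the graph of a function defined on a finite field},
J. Combin. Theory Ser. A 86 (1999), 187--196.

\bibitem{BH}
H.~Borges and M.~Homma: {\it Points on singular Frobenius nonclassical curves},
Bull. Braz. Math. Soc. 48 (2017), 93--101; arXiv:1511.00339.

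\bibitem{long}
B.~Csajb\'ok: {\it Semiarcs with long secants}, Electron. J. Combin. 21 (2014),
\#P1.60.

\bibitem{bisec}
B.~Csajb\'ok: {\it On bisecants of R\'edei type blocking sets and applications},
Combinatorica 38 (2018), 143--166.

\bibitem{CHK}
B.~Csajb\'ok, T.~H\'eger and Gy.~Kiss: {\it Semiarcs with a long secant in
$\PG(2,q)$}, Innov. Incidence Geom. 14 (2015), 1--26. Statements are numbered as
in arXiv:1310.7207.

\bibitem{CSW}
B.~Csajb\'ok, P.~Sziklai and Zs.~Weiner: {\it Renitent lines}, European J.
Combin. 114 (2023), 103792.

\bibitem{FST}
Sz.~L.~Fancsali, P.~Sziklai and M.~Tak\'ats: {\it The number of directions
determined by less than $q$ points}, J. Algebraic Combin. 37 (2013), 27--37.

\bibitem{Kiss}
Gy.~Kiss: {\it Small semiovals in $\PG(2,q)$}, J. Geom. 88 (2008), 110--115.

\bibitem{Redei}
L.~R\'edei: {\it Lacunary Polynomials over Finite Fields}, North-Holland,
Amsterdam, 1973.

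\bibitem{SV}
K.-O.~St\"ohr and J.~F.~Voloch: {\it Weierstrass points and curves over finite
fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{SziDir}
P.~Sziklai: {\it Subsets of $\GF(q^2)$ with $d$-th power differences}, Discrete
Math. 208/209 (1999), 547--555.

\bibitem{SziLin}
P.~Sziklai: {\it The linearity conjecture}, arXiv:2610.30503 (2026).

\bibitem{SzDir}
T.~Sz\H onyi: {\it On the number of directions determined by a set of points in
an affine Galois plane}, J. Combin. Theory Ser. A 74 (1996), 141--146.

\bibitem{SzBl}
T.~Sz\H onyi: {\it Blocking sets in Desarguesian affine and projective planes},
Finite Fields Appl. 3 (1997), 187--202.

\bibitem{SzAround}
T.~Sz\H onyi: {\it Around R\'edei's theorem}, Discrete Math. 208/209 (1999),
557--575.

\end{thebibliography}
\end{document}
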